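# Affine plabic fences, point counts, and the HOMFLY polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam conjectured that the cluster point count of the quiver of a simple plabic graph equals the top $a$-degree part of the HOMFLY polynomial of its link. They proved this for leaf recurrent graphs.

First, we prove the equality for a strictly larger class, which contains all affine plabic fences. For these graphs we also show that the cluster algebra equals its upper cluster algebra.

Second, we show that the conjecture is false in general. It fails for a graph with five interior faces whose quiver has mutation type $\widetilde D_4$.

## 1. Introduction

A plabic graph determines both a quiver and a link [Pos, STWZ, FPST]. For reduced graphs, the cluster variety of the quiver is an open positroid variety, and its point count can be read off from the HOMFLY polynomial of the link [GL2, GL3]. Galashin and Lam [GL] conjectured that this persists for all *simple* plabic graphs, and proved it for *leaf recurrent* ones. Schwartz [Sch] then computed the entire HOMFLY polynomial when the quiver is a forest. Recently Casals [Cas] used the top $a$-degree part to disprove a conjecture of Shapiro. One of the two graphs in his example is not simple, so it does not decide the conjecture of [GL].

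The aim of this paper is to go beyond leaf recurrence, and to show that the equality cannot be pushed to all simple graphs. Our main objects are the *affine plabic fences* of [GL, §9.6], obtained by adding arbitrary bridges around the boundary of a reduced graph. They include reduced graphs and plabic fences, and they need not be leaf recurrent.

In the first part, we prove the conjecture for all affine plabic fences (Theorem 2.3). Over the top cell, we identify the cluster variety with an open subset of the product of a Grassmannian and an affine space, and the link with a closed affine braid. Both invariants then satisfy a recursion in the style of Deodhar [Deo], indexed by all affine permutations. On the link side, the unbounded permutations drop out by an estimate from contact topology. In the second part, we give counterexamples (Theorem 2.5).

Our treatment of cluster algebras borrows ideas from the theory of double Bott–Samelson cells and braid varieties [SW, CGGLSS, GLSS], and from the work of Mészáros, Musiker, Sherman-Bennett and Vidinas on dimers [MMSV]. For related upper cluster structures in Kac–Moody type, see [SW, BY].

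## 2. Main results

We use the conventions of [GL]. Statement numbers refer to its arXiv version of August 2022.

### 2.1. The point count conjecture

Plabic graphs are trivalent and have simply connected interior faces. Let $c(G)$ be the number of components of $G$ and $n(G)$ the number of interior faces. An edge at a boundary vertex is a *tail*.

The directed graph $Q_G$ has a vertex for each interior face. It has an arrow across each bicolored edge between interior faces, with the white endpoint on its left. The graph $G$ is *simple* if $Q_G$ has no loops or $2$-cycles.

The link $L_G$ is the lift of the strands of $G$, by their unit tangent vectors, to $S^3=(D\times S^1)/\!\sim$. Here $D$ is the disk, and the circle over each point of $\partial D$ is collapsed. The HOMFLY polynomial is normalized by $aP(L_+)-a^{-1}P(L_-)=zP(L_0)$ and $P(\text{unknot})=1$. To *specialize* means to put $a=q^{-1/2}$ and $z=q^{1/2}-q^{-1/2}$. Let $P^{\rm top}(L;q)$ be the specialized term of top $a$-degree.

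An ice quiver $\widetilde Q$ with $n$ mutable vertices is *really full rank* if the rows of its exchange matrix span $\mathbb Z^n$. Let $\mathcal A\subset\mathcal U$ be its cluster algebra and upper cluster algebra over $\mathbb Z$, with frozen variables inverted. If $\widetilde Q$ is really full rank, with mutable part $Q$ and $r$ frozen vertices, put
$$R(Q;q)=\#(\operatorname{Spec}\mathcal A)(\mathbb F_q)/(q-1)^r .$$

**Conjecture 2.1** ([GL, Conjecture 2.8]). For every simple plabic graph $G$,
$$R(Q_G;q)=(q-1)^{c(G)-1}P^{\rm top}(L_G;q).\tag{2.1}$$

The *moves* are contraction–uncontraction, tail addition or removal, and the square move at a face whose consecutive neighbors are distinct. They preserve $L_G$, $c(G)$, $n(G)$, and the mutation class of the signed adjacency matrix of $Q_G$ [FPST].

A *boundary leaf face* is a face that, after tail removals, is a bicolored bigon between a boundary face and an interior face. Let $G'$ be obtained by deleting its outer edge, and $G''$ by deleting both its vertices. By [GL, Lemma 7.6],
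$$P(L_G)=a^{-1}z\,P(L_{G'})+a^{-2}P(L_{G''}).\tag{2.2}$$
The *leaf recurrent* graphs form the smallest class of simple graphs that contains those whose quiver has no arrows and is closed under two rules:

1. pass to a move equivalent simple graph;
2. pass from $G'$ and $G''$ to $G$.

The main theorem of [GL] on this conjecture states that (2.1) holds for leaf recurrent graphs.

### 2.2. Affine plabic fences

Let $N\ge2$, and let $\widetilde S_{k,N}$ be the set of bijections $v:\mathbb Z\to\mathbb Z$ with $v(j+N)=v(j)+N$ and $\sum_{j=1}^N(v(j)-j)=kN$. Write $\ell(v)$ for the length and $s_i$ for the simple transpositions. Call $v$ *bounded* if $j\le v(j)\le j+N$ for all $j$. A *fixed point* is an index $j$ with $v(j)\equiv j \pmod N$. The *top cell* is $\rho:j\mapsto j+k$.

Let $f$ be bounded with no fixed points, and let $G(f)$ be a reduced graph with strand permutation $f$. The *bridge $i$* joins a new white vertex on tail $i$ to a new black vertex on tail $i+1$, indices taken modulo $N$. The bridge $-i$ has the opposite colors. (The signs in [GL] are reversed.)

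For a word $\mathbf w=(i_1,\dots,i_m)$ in the letters $\pm1,\dots,\pm N$, the *affine plabic fence* $G(\mathbf w,f)$ is obtained from $G(f)$ by adding the bridges $i_m,\dots,i_1$ in this order. Thus $i_1$ is outermost. These graphs are simple [GL, §9.6].

**Definition 2.2.** The *fence recurrent* graphs form the smallest class of simple graphs that contains all affine plabic fences and all leaf recurrent graphs and is closed under rules 1 and 2.

**Theorem 2.3.** *Let $G$ be fence recurrent; for example, let $G$ be any affine plabic fence. Then (2.1) holds for every prime power $q$, and the top $a$-degree of $P(L_G)$ is $c(G)-n(G)-1$. Moreover, $\mathcal A=\mathcal U$ for every really full rank extension of $Q_G$.*

Infinitely many of these graphs are not leaf recurrent (Proposition 6.1).

Over the top cell there is an explicit formula. Call a word *positive* if all its letters are positive. For $v\in\widetilde S_{k,N}$, let $p_\emptyset(v)$ be the point count $\#\Pi_v^\circ(\mathbb F_q)$ of the open positroid variety if $v$ is bounded, and $0$ otherwise. For positive words, define
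$$p_{(\mathbf w,i)}(v)=\begin{cases}p_{\mathbf w}(vs_i),& v(i)>v(i+1),\\ (q-1)\,p_{\mathbf w}(v)+q\,p_{\mathbf w}(vs_i),& v(i)<v(i+1).\end{cases}\tag{2.3}$$

**Theorem 2.4.** *If $\mathbf w$ is positive and $G=G(\mathbf w,\rho)$, then both sides of (2.1) equal $p_{\mathbf w}(\rho)/(q-1)^{N-1}$.*

For example, $N=2$ and $\mathbf w=(1,2,1)$ give $q^3-1$. This is the value found in [GL, §9.1] for a graph with a mutation equivalent quiver.

### 2.3. Counterexamples

**Theorem 2.5.** *Conjecture 2.1 is false. More precisely:*

1. *It fails for a connected simple graph with five interior faces whose quiver is mutation equivalent to the star $\widetilde D_4$.*
2. *It fails for a connected graph with locally acyclic quiver such that every move equivalent graph is simple.*

The star is also the quiver of a connected reduced graph [Sch], for which (2.1) holds. Hence the mutation class of $Q_G$ does not determine $P(L_G)$ among connected simple graphs. This disproves [GL, Conjecture 9.2].

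## 3. Plabic graph cluster algebras

### 3.1. Positroid combinatorics

Extend the columns of a $k\times N$ matrix $V$ of rank $k$ by $V_{j+N}=(-1)^{k-1}V_j$. Put
$$f_V(j)=\min\{l\ge j: V_j\in\operatorname{span}(V_{j+1},\dots,V_l)\}.$$
Then $\Pi_f^\circ=\{V\in{\rm Gr}(k,N):f_V=f\}$ has dimension $k(N-k)-\ell(f)$ [KLS]. We need the following standard facts for $f$ without fixed points [Pos], [Lam, §7].

- **(B1)** If $f(i)>f(i+1)$, then $G((i),f)$ is a reduced graph for $fs_i$. If $f^{-1}(i)>f^{-1}(i+1)$, then $G((-i),f)$ is a reduced graph for $s_if$. In both cases the new permutation is shorter and has no fixed points.
- **(B2)** If $f(i)<f(i+1)$, then $G(f)$ can be obtained by adding the bridge $i$ to a reduced graph for $fs_i$ and contracting any lollipops. The two bridges of $G((i),f)$ then bound a bigon, once unicolored edges are contracted.

Different choices of $G(f)$ are related by contraction–uncontraction and square moves. Every tail of an affine fence has distinct faces on its two sides.

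### 3.2. Upper cluster algebras

All ice quivers below are really full rank.

- **(U1)** The ring $\mathcal U$ is the intersection of the Laurent rings of one seed and its neighbors [BFZ]. Hence $\mathcal U[1/x]$ is the upper cluster algebra obtained by freezing the cluster variable $x$. If $x\ne x'$ lie in one cluster, or are exchanged by a mutation, then $\mathcal U=\mathcal U[1/x]\cap\mathcal U[1/x']$.
- **(U2)** The units of $\mathcal U$ are the frozen Laurent monomials, up to sign, and the cluster variables are irreducible; compare [GLS]. Indeed, a unit or a factor of a cluster variable is a monomial in the cluster, and a monomial in $\mathcal U$ has no mutable variable in its denominator.
- **(U3)** Neither $R(Q;q)$ nor the property $\mathcal A=\mathcal U$ depends on the extension of $Q$. Any two extensions agree after adding isolated frozen vertices and rescaling the variables by frozen monomials [LS, §5].

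Adding an isolated vertex to $Q$ preserves $\mathcal A=\mathcal U$, since both rings become tensor products. It multiplies $R$ by $\kappa=q-1+q/(q-1)$.

**Lemma 3.1.** *Suppose that the only arrow of $Q$ at $i$ joins $i$ to $j$. If $Q-i$ and $Q-\{i,j\}$ satisfy $\mathcal A=\mathcal U$, then so does $Q$, and*
$$R(Q)=(q-1)R(Q-i)+qR(Q-\{i,j\}).$$

*Proof.* We follow [Mul]. By the exchange relation at $i$, the variables $x_i$ and $x_j$ generate the unit ideal of $\mathcal A$. Let $\dagger$ denote freezing $i$, $j$, or both, and let $x$ be the product of the newly frozen variables. Then
$$\mathcal A^\dagger\subset\mathcal A[1/x]\subset\mathcal U[1/x]=\mathcal U^\dagger.$$
These are equalities, because $Q-j$ is $Q-\{i,j\}$ with an isolated vertex added. Thus $\mathcal A=\mathcal U$, and
$$R(Q)=(q-1)R(Q-i)+\big((q-1)\kappa-(q-1)^2\big)R(Q-\{i,j\}).\qquad\square$$

### 3.3. Edge weights

Let $G$ be an affine fence, made bipartite by inserting vertices of degree two. Let $\mathcal E_G$ be the torus of edge weights modulo gauge transformations, and $M_G$ its character lattice. The face weights $y_F$ generate $M_G$, with the single relation $\prod_Fy_F=1$. Boundary measurement [Pos] sends a weighting to a point $V\in{\rm Gr}(k,N)$.

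For an interior face $F$ and $\gamma=\prod w_e^{\gamma_e}\in M_G$, put
$$\operatorname{ord}_F\gamma=-\sum_{e\in\partial F}\gamma_e .$$
Extend this to the function field as a monomial valuation. We orient face weights so that $\operatorname{ord}_Fy_{F'}=b_{FF'}$, the signed number of dual arrows from $F$ to $F'$. Here $F'$ may be a boundary face.

Let $G$ be obtained from $G^-$ by adding a bridge. Then $M_G=M_{G^-}\oplus\mathbb Zt$, where the bridge weight $t$ is the weight of the new boundary face or its inverse. We have
$$\operatorname{ord}_Ft=-1\ \text{ if $F$ lies behind the bridge},\qquad \operatorname{ord}_Ft=0\ \text{ otherwise}.\tag{3.1}$$

The map $\operatorname{ord}:M_G\to\mathbb Z^{n(G)}$ is surjective. For reduced graphs this follows from the torus isomorphism of [MS], under which $w_e=1/(x_Fx_{F'})$ for an interior edge between $F$ and $F'$. The general case follows from (3.1) by induction.

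Choose $x_F\in M_G$ with $\operatorname{ord}_{F'}x_F=\delta_{FF'}$, and take a basis of $\ker(\operatorname{ord})$ as frozen variables. This gives a seed with mutable part $Q_G$ and $\hat y_F=y_F$. It is really full rank, because the interior $y_F$ form part of a basis of $M_G$. It has $N-c(G)$ frozen variables.

Other choices change the cluster variables only by frozen monomials [FZ]. So we obtain well defined rings $\mathcal A_G\subset\mathcal U_G\subset\mathbb Z[M_G]$. From now on we ignore frozen factors in cluster variables.

**Lemma 3.2.**

1. *The change of weights for a square move preserves $V$ and mutates the seed.*
2. *The inverse of an outermost bridge weight $t$ is a cluster variable or a frozen monomial, and $\mathcal U_G[t]=\mathcal U_{G^-}[t^{\pm1}]$.*
3. *Let $Y$ be a bigon with edge weights $w_1,w_2$, and let $G^\flat$ have a single edge of weight $w_1+w_2$ in its place. Then $V$ is unchanged. Mutating at $Y$ and freezing $x_Y'$ gives the seed of $G^\flat$ with one extra frozen variable. In particular, $\mathcal U_G[1/x_Y']=\mathcal U_{G^\flat}[\theta^{\pm1}]$ for any $\theta\in y_Y^{\pm1}M_{G^\flat}$ with $\operatorname{ord}_F\theta=0$ for all $F\neq Y$.*

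Part 3 is the mutation used in [MMSV].

*Proof.* Part 2 follows from (3.1) and (U1).

After mutation at a face $Y$, the Laurent monomials in the cluster are the elements $\gamma(1+y_Y)^{-\operatorname{ord}_Y\gamma}$ with $\gamma\in M_G$. For $F\ne Y$, the exponent of $x_F$ is still given by $\operatorname{ord}_F$. The new $\hat y$-variables are $y_Y^{-1}$ and
$$y_F\,y_Y^{\max(b_{YF},0)}(1+y_Y)^{-b_{YF}}.$$
For a square move, these are Postnikov's formulas for the new face weights, including those of boundary faces [Pos, §12]. This proves part 1.

In part 3, $y_Y=(w_1/w_2)^{\pm1}$. A monomial of $G^\flat$ in which the merged edge has exponent $d$ equals $\gamma(1+w_2/w_1)^d$, where $\gamma\in M_G$ and $\operatorname{ord}_Y\gamma=-d$. So the new lattice is $M_{G^\flat}\oplus\mathbb Zy_Y$. The displayed formula gives the face weights of $G^\flat$, and $\operatorname{ord}_F$ restricts to the corresponding function on $M_{G^\flat}$. ∎

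We use two known results on reduced graphs.

**Theorem 3.3.** *Let $G=G(f)$.*

1. *If $f=\rho$, boundary measurement identifies $\mathbb Z[\Pi_\rho^\circ]$ with $\mathcal U_G$.*
2. *Every ratio of nonzero Plücker coordinates of $V$ is a Laurent monomial in cluster variables and frozen variables of $\mathcal A_G$.*

Over $\mathbb C$, and hence over $\mathbb Q$, part 1 combines the cluster structure on $\Pi^\circ_\rho$ [Sco, GL3] with the twist theorem [MS]. To pass to $\mathbb Z$, note that each ring is the intersection of its rationalization with $\mathbb Z[M_G]$. For $\mathcal U_G$, this holds because exchange binomials are primitive. For $\mathbb Z[\Pi^\circ_\rho]$, it holds because boundary measurement is dominant in every characteristic, its inverse in [MS] being defined over $\mathbb Z$.

Part 2 says that twisted Plücker coordinates are cluster monomials up to frozen factors. This is the form in which [MMSV, Theorem C] is proved. The two forms are equivalent because the twist is a quasi-cluster automorphism [CLSW].

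## 4. Cluster algebras of affine plabic fences

In this section we prove $\mathcal A_G=\mathcal U_G$ for every affine fence, and we count points over the top cell.

### 4.1. Chains of flags

Consider the free module with basis $(e_j)_{j\in\mathbb Z}$ and the flags
$$E_j^+=\langle e_l:l\ge j\rangle,\qquad E_j^-=\langle e_l:l\le j\rangle.$$
We regard $V$ as the linear map $e_j\mapsto V_j$. For $1\le i\le N$, let the following matrices act on all pairs $(e_j,e_{j+1})$ with $j\equiv i \pmod N$:
$$u_i(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad u_{-i}(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad B_i(\zeta)=\begin{pmatrix}0&-1\\1&\zeta\end{pmatrix},\quad B_{-i}(\zeta)=B_i(\zeta)^{-1}.$$
Note that $u_i$ fixes $E^-$ and $u_{-i}$ fixes $E^+$. Adding a bridge $\pm i$ of weight $t$ replaces $V$ by $Vu_{\pm i}(t)$ [Lam, §7].

Fix a word $\mathbf w$. A *positive chain* is a sequence of periodic flags starting at $E^+$, with one step for each positive letter $i$. That step changes exactly the terms of index $\equiv i+1$. Such a chain is obtained by applying to $E^+$ the partial products of matrices $B_{i_c}(\zeta_c)$ over the positive letters, for unique scalars $\zeta_c$. *Negative chains* start at $E^-$ and use the negative letters in the same way. Pairs of chains therefore form an affine space $\mathbb A^m$ with coordinates $\zeta_1,\dots,\zeta_m$.

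Give $G=G(\mathbf w,f)$ bridge weights $t_1,\dots,t_m$, and let $V^{\rm in}$ be the boundary measurement of $G(f)$. Put $g_c=u_{i_1}(-t_1)\cdots u_{i_c}(-t_c)$, so that $V=V^{\rm in}g_m^{-1}$. With repetitions omitted, the flags $g_cE^\pm$ form a pair of chains. This defines
$$\phi:\mathcal E_G\to{\rm Gr}(k,N)\times\mathbb A^m .$$
We regard the $\zeta_c$ as functions on $\mathcal E_G$. For example, $\zeta_1=1/t_1$.

**Lemma 4.1.** *Each of the following operations identifies the cluster algebras of the two graphs and preserves the function $\zeta$ attached to every letter.*

1. *Swapping adjacent letters of opposite signs. This preserves $V$ and both chains.*
2. *Changing the sign of $i_1$. With $B=B_{i_1}(\zeta_1)$, this replaces $V$ by $VB$ and multiplies the last flags of both chains by $B^{-1}$.*

Both operations are move equivalences [GL, §9.6]. The second is the reflection of [SW].

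*Proof.* For the first operation, let the letters be $i$ and $-j$. If $i\ne j$, the matrices commute and the graphs differ by contraction–uncontraction. If $i=j$, the graphs differ by a square move. It refactors the product of the two matrices in the opposite order, up to a diagonal matrix that is absorbed into the inner weights. In both cases the flags before and after the pair are unchanged. The pair contributes one step to each chain, so the chains are unchanged.

For the second operation, assume $i_1=i>0$ and write $t=t_1$. We have
$$B_i(1/t)^{-1}u_i(-t)=u_{-i}(-t)\operatorname{diag}(t^{-1},t).$$
So multiplication by $B^{-1}$ produces the data of the recolored graph, with the same bridge weight and with the inner tails $i,i+1$ rescaled by $t^{\pm1}$. It removes the initial factor $B_i(\zeta_1)$ from the positive chain and prepends $B_{-i}(\zeta_1)$ to the negative chain. All $\zeta_c$ are therefore preserved.

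Let $F^+$ be the boundary face cut off by the bridge, and let $F_1,F_2$ be the adjacent boundary faces. The change of weights inverts $y_{F^+}$, multiplies $y_{F_1}$ and $y_{F_2}$ by $y_{F^+}$, and fixes all other face weights. For an interior face $F$, recoloring negates $b_{FF^+}$ and adds $b_{FF^+}$ to $b_{FF_1}$ and $b_{FF_2}$. (If $F_1=F_2$, the two contributions combine.) Thus we have an isomorphism of lattices that preserves $\operatorname{ord}$ and the interior face weights. ∎

These operations turn any word into a positive one. They can also make any given letter outermost. Lemma 3.2(2) then gives the following.

**Corollary 4.2.** *Each $\zeta_c$ is a cluster variable or a frozen monomial.*

### 4.2. The top cell

Let $f=\rho$, and let $E,E'$ be the last flags of the positive and negative chains. Define the open subscheme $\mathcal X_{\mathbf w}\subset{\rm Gr}(k,N)\times\mathbb A^m$ by
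$$\ker V\cap E_j\cap E'_{j+k-1}=0\qquad\text{for all }j.\tag{4.1}$$
On the image of $\phi$, this says that the cyclically consecutive minors of $V^{\rm in}$ are nonzero. Hence $\phi$ lands in $\mathcal X_{\mathbf w}$. The operations of Lemma 4.1 induce isomorphisms between these schemes.

Let $\mathbf w$ be positive, so that $E'=E^-$. Choose $r$ so large that $E_j\subset E^+_{-r}$ for all $\zeta$ and all $1\le j\le N$. Condition (4.1) says that
$$E^+_{-r}\cap E^-_{j+k-1}\longrightarrow \mathbb Z^k\oplus E^+_{-r}/E_j$$
is injective on fibers. Both sides are vector bundles of rank $r+j+k$ on $\mathbb A^m$. By Laplace expansion, the determinant $\delta_j$ of this map is linear in the Plücker coordinates $\Delta_I$, with coefficients in $\mathbb Z[\zeta]$.

Thus $\mathcal X_{\mathbf w}$ is affine, and its ring is generated by
$$\zeta_c,\qquad \Delta_I/\delta_1,\qquad(\delta_j/\delta_1)^{\pm1}.\tag{4.2}$$
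This ring is factorial. Indeed, adjoining $\delta_1^{\pm1}$ gives a localization of a polynomial ring over the factorial Plücker ring.

**Proposition 4.3.** *For $G=G(\mathbf w,\rho)$, the map $\phi$ identifies $\mathbb Z[\mathcal X_{\mathbf w}]$ with $\mathcal U_G$.*

*Proof.* We induct on $m$. The case $m=0$ is Theorem 3.3(1). Let $m\ge1$.

On $\{\zeta_1\ne0\}$, put $t_1=1/\zeta_1$. Multiply all flags by $u_{i_1}(t_1)$ and replace $V$ by $Vu_{i_1}(-t_1)$. This identifies the open set with $\mathcal X_{(i_2,\dots,i_m)}\times\mathbb G_m$, compatibly with $\phi$. Since any letter can be made outermost, induction and Lemma 3.2(2) give
$$\mathbb Z[\mathcal X_{\mathbf w}][1/\zeta_c]=\mathcal U_G[1/\zeta_c]\qquad\text{for all }c.\tag{4.3}$$
We may now assume that $\mathbf w$ is positive.

Suppose that $m\ge2$. We make the second letter outermost by changing the sign of $i_1$ and swapping the first two letters. If $i_1\ne i_2$, no mutation occurs, so $\zeta_1,\zeta_2$ are distinct variables of one cluster. If $i_1=i_2$, they are exchanged by the square move. The locus $\zeta_1=\zeta_2=0$ has codimension two in the regular scheme $\mathcal X_{\mathbf w}$. Intersecting (4.3) for $c=1,2$ and using (U1) proves the claim.

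Suppose that $\mathbf w=(i)$, and write $\zeta=\zeta_1$ and $t=t_1$. Put
$$\Delta=\det(V_{i+1},\dots,V_{i+k}),\qquad \Delta'=\det(V_i,V_{i+2},\dots,V_{i+k}).$$
Up to sign, $\delta_{i+1}=\zeta\Delta-\Delta'$, and the other $\delta_j$ are the remaining cyclically consecutive minors. So the open set $\{\Delta\neq0\}$ is $\Pi^\circ_\rho\times\mathbb G_m$, with last coordinate $\theta=\zeta-\Delta'/\Delta$.

Choose $G(\rho)$ as in (B2), with outermost bridge weight $s$, and let $Y$ be the resulting bigon. Then $x_Y=\zeta$. Also $V=V^-u_i(s+t)$ with $\Delta(V^-)=0$, so $\Delta=(s+t)\Delta'$. Hence
$$\theta=\frac st\cdot\frac1{s+t}\in y_Y^{\pm1}M_{G^\flat}.$$
For $F\ne Y$ we have $\operatorname{ord}_Fs\le0=\operatorname{ord}_Ft$, and so $\operatorname{ord}_F\theta=0$. By Lemma 3.2(3) and the case $m=0$, the ring of $\{\Delta\ne0\}$ is $\mathcal U_G[1/x_Y']$. The locus $\zeta=\Delta=0$ has codimension two, so (4.3) and (U1) finish the proof. ∎

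### 4.3. Arbitrary affine fences

**Lemma 4.4.** *Theorem 3.3(2) holds for $G(\mathbf w,f)$ whenever $\mathbf w$ is positive.*

*Proof.* Induct on $m$. If $f(i_m)>f(i_m+1)$, absorb the innermost bridge into $G(f)$ by (B1). Otherwise (B2) gives a bigon, and $G^\flat=G((i_1,\dots,i_{m-1}),f)$. By Lemma 3.2(3), the point $V$ is unchanged, and the cluster and frozen variables of $G^\flat$ are Laurent monomials in those of $G$. ∎

When $\mathcal U_G$ is factorial, let $(C_I)$ be a Plücker vector of $V$ with entries in $\mathcal U_G$ and no common factor. It is unique up to a unit.

**Theorem 4.5.** *Let $G=G(\mathbf w,f)$ with $\mathbf w$ positive. Then $\mathcal U_G$ is factorial and is generated by the $\zeta_c$, the $C_I$ and its units. Consequently $\mathcal A_G=\mathcal U_G$ for every affine plabic fence.*

*Proof.* We first deduce the last sentence. By (U2), cluster variables are prime. By Lemma 4.4, any other prime divides all nonzero $C_I$ to the same order, and so divides none of them. Thus each nonzero $C_I$ is a unit times a product of cluster variables. Now apply Corollary 4.2, (U2) and Lemma 4.1.

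We prove the first statement by induction on $\ell(f)$. For $f=\rho$, it follows from Proposition 4.3 and (4.2), with $C_I=\Delta_I/\delta_1$.

Otherwise choose $j$ with $f^{-1}(j)>f^{-1}(j+1)$, and put $G^+=G(\mathbf w,s_jf)$. By (B1) and Lemma 4.1(1), we can identify $G^+$ with $G((-j,\mathbf w),f)$ without changing its boundary measurement or positive chain. Let $t$ be the weight of the bridge $-j$. By Lemma 3.2(2),
$$\mathcal U_G[t^{\pm1}]=\mathcal U_{G^+}[t].\tag{4.4}$$
The right side is a localization of a factorial ring, so $\mathcal U_G$ is factorial.

Let $\mathcal B\subset\mathcal U_G$ be the subring with the stated generators. We check that the generators of $\mathcal U_{G^+}$ lie in $\mathcal B[t^{\pm1}]$.

- Its units are units of (4.4), so they are units of $\mathcal U_G$ times powers of $t$.
- The positive chain of $G^+$ is that of $G$ multiplied by $u_{-j}(-t)$, which fixes $E^+$. Its coordinates therefore lie in $\mathbb Z[t,\zeta_1,\dots,\zeta_m]$.
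- The boundary measurement of $G^+$ is $Vu_{-j}(t)$. One Plücker vector for it is obtained from $(C_I)$ by an invertible matrix over $\mathbb Z[t]$. Neither this vector nor $(C_I^+)$ has a common factor in (4.4), so the two differ by a unit.

Hence $\mathcal U_G[t^{\pm1}]=\mathcal B[t^{\pm1}]$, and $\mathcal U_G=\mathcal B$. ∎

### 4.4. Point count

**Proposition 4.6.** *For positive $\mathbf w$, we have $\#\mathcal X_{\mathbf w}(\mathbb F_q)=p_{\mathbf w}(\rho)$.*

*Proof.* For $V\in{\rm Gr}(k,N)(\mathbb F_q)$ and a flag $E$ in a positive chain, put
$$f_{V,E}(j)=\min\{l:\ \ker V\cap E_j\cap E_l^-\not\subset E_{j+1}\}.$$
Thus $f_{V,E^+}=f_V$.

Let the terms of $E$ of index $\equiv i+1$ vary. The $q+1$ choices are the lines $E_{i+1}/E_{i+2}$ in the plane $E_i/E_{i+2}$. Only the values of $f_{V,E}$ at indices $\equiv i,i+1$ can change.

Since $V$ is surjective on $E_{i+2}$, the images of $\ker V\cap E_i\cap E_l^-$ exhaust the plane as $l$ grows. Their dimension jumps at two indices $l_1<l_2$. For the line that appears at $l_1$, the values of $f_{V,E}$ at $(i,i+1)$ are $(l_2,l_1)$. For each of the other $q$ lines they are $(l_1,l_2)$.

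It follows by induction that $f_{V,E}\in\widetilde S_{k,N}$. It also follows that the number of pairs $(V,\text{chain})$ whose last flag has $f_{V,E}=v$ satisfies (2.3). So this number is $p_{\mathbf w}(v)$. Finally, (4.1) says that $f_{V,E}(j)\ge j+k$ for all $j$, which is equivalent to $f_{V,E}=\rho$. ∎

## 5. Affine braid links

In this section we show that the HOMFLY polynomial also satisfies (2.3).

### 5.1. Closed affine braids

Write the points of $S^3$ as $(\sqrt h\,e^{2\pi i\xi},\sqrt{1-h}\,e^{2\pi i\eta})$, and put $\tau=\xi+\eta$. We call $h$ the height and $\partial_h$ the vertical direction. The level sets of $\tau$ are annuli with coordinates $(\xi,h)$. Using $\tau\in[0,1]$ as time, a braid $\beta$ in the annulus closes up to a link $L(\beta)$.

Let $\sigma_i$ exchange the points at $\xi=i/N$ and $(i+1)/N$, with the strand of increasing $\xi$ on top. This is a positive crossing.

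For $v\in\widetilde S_{k,N}$, let $\beta_v$ join $j/N$ to $v(j)/N$ by straight segments of constant height. Strands with larger displacement $v(j)-j$ are placed lower, and consecutive strands in the closure are joined by vertical segments. This is the negative permutation braid of $v$. It has $\ell(v)$ crossings, and, composing from left to right,
$$\beta_{vs_i}=\sigma_i^{-1}\beta_v\qquad\text{if }v(i)<v(i+1).\tag{5.1}$$
For positive $\mathbf w$, put
$$L_{\mathbf w,v}=L(\sigma_{i_1}\cdots\sigma_{i_m}\beta_v),\qquad d(\mathbf w,v)=k(N-k)+m-\ell(v).$$

**Lemma 5.1.** *For positive $\mathbf w$, the link of $G(\mathbf w,f)$ is $L_{\mathbf w,f}$.*

*Proof.* Parametrize $\partial D$ clockwise by $\mathbb R/\mathbb Z$. A unit vector at an interior point of $D$ determines an oriented chord, from $p$ to $p+\delta$ with $0<\delta<1$. If the point divides the chord in the ratio $\tau:(1-\tau)$, set $\xi=p+\tau\delta$ and $h=1-\delta$.

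This identifies $\operatorname{int}D\times S^1$ with the complement of the closed annulus $\{\tau=0\}$ in $S^3$. The collapsed circle over $p$ corresponds to the vertical segment $\{\xi=p,\ \tau=0\}$. Chords lift to the strands of $\beta_f$. The strands of $G(f)$ can be straightened to chords, relative to the boundary, by an isotopy of their lifts [GL, §4.2]. This recovers the toric link of [GL].

Now add a positive bridge in a collar of $\partial D$. The two strands heading inward cross once, and the outward strands keep their positions. Inward vectors over the collar form a one-sided collar of $\{\tau=0\}$, disjoint from the outward vectors. At the crossing, the strand moving clockwise has the smaller $\delta$, and so is higher. Hence the bridge contributes $\sigma_i$.

Our identification of spheres preserves orientation, since both descriptions give the positive Hopf link for $N=2$ and $\mathbf w=(1)$. ∎

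### 5.2. Permutation braids

**Lemma 5.2.** *If $v$ is bounded, the top $a$-degree of $P(L(\beta_v))$ is $N-1-d(\emptyset,v)$, and $(q-1)^{N-1}P^{\rm top}=p_\emptyset(v)$.*

*Proof.* Without fixed points, this is [GL2, Theorem 1.11] together with the degree formula in [GL, Theorem 7.7].

A fixed point gives a strand at an extreme height, which closes up to a split unknot. It multiplies $P$ by $(a-a^{-1})/z$, and $a/z$ specializes to $(q-1)^{-1}$. Deleting the fixed point lowers $N$ by one and changes neither $\Pi^\circ_v$ nor its dimension. The case in which all points are fixed is immediate. ∎

The next lemma is the main topological step.

**Lemma 5.3.** *If $v$ is not bounded, then $\deg_aP(L(\beta_v))\le N-3-d(\emptyset,v)$.*

*Proof.* The standard contact form on $S^3$ is
$$\alpha=h\,d\xi+(1-h)\,d\eta=\tfrac12d\tau+(h-\tfrac12)(d\xi-d\eta).$$
Every positively transverse link $L$ satisfies $\deg_aP(L)\le-\operatorname{sl}(L)-1$, where $\operatorname{sl}$ is the self-linking number [Ben, FW, Mor].

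Suppose that $L$ avoids $h=0$ and $h=1$. Let $\operatorname{fr}(L)$ be its linking number with its vertical push-off. The field $\partial_h$ lies in $\ker\alpha$, and the global section $(\bar z_2,-\bar z_1)$ of $\ker\alpha$ is a positive multiple of $e^{-2\pi i\tau}\partial_h$. Therefore
$$\operatorname{sl}(L)=\operatorname{fr}(L)-\int_Ld\tau.\tag{5.2}$$
For $L=L(\beta_v)$ we have $\int_Ld\tau=N$. We also have $\operatorname{fr}(L)=k(N-k)-\ell(v)=d(\emptyset,v)$, since $L$ has class $(k,N-k)$ on the torus and $\ell(v)$ negative crossings. It suffices to find an isotopic transverse link for which (5.2) is larger by $2$.

By the symmetry $(\xi,\eta,h)\mapsto(\eta,\xi,1-h)$, we may assume that some displacement exceeds $N$. Let $\gamma$ be a strand of maximal displacement $\Lambda>N$. Along $\gamma$, the coordinate $\xi$ increases by $\Lambda/N$ and $\eta$ *decreases* by $\Lambda/N-1$.

Place all strands at heights slightly greater than $\frac12$, with $\gamma$ strictly lowest, at height $h_0$. The strands are then positively transverse. The vertical segments become so after a slight tilt in the direction of increasing $\tau$.

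Choose $\frac12<h_1<h_0$. The circle $C=\{\tau=0,\ h=h_1\}$, oriented by decreasing $\eta$, is positively transverse. The solid torus $\{h\le h_0\}$ meets the link only in $\gamma$. Each of its disks $\{\eta=\text{const}\}$ contains one point of $C$. Shrink every such disk by a homothety centered at that point.

The endpoints of $\gamma$ have $\tau=0$, so they move vertically, and we lengthen the adjoining vertical segments accordingly. This is an isotopy of the link. It replaces $\gamma$ by an arc $\gamma'$ that is $C^1$-close to an arc of $C$, and hence positively transverse. Call the resulting transverse link $L'$.

We have $\int_{\gamma'}d\tau=0$, so $\int_{L'}d\tau=N-1$.

To compare framings, transport $\partial_h$ by the isotopy. Near the endpoints of the moving arc, $d\tau$ remains positive, so the transported framing agrees with $\partial_h$ there and outside $\gamma'$. Along $\gamma'$ it makes $\Lambda/N$ turns in the disks $\{\eta=\text{const}\}$, whereas $\partial_h$ makes $\Lambda/N-1$ turns. The extra turn is left-handed, because $\eta$ decreases. Thus $\operatorname{fr}(L')=\operatorname{fr}(L)+1$, and $\operatorname{sl}(L')=d(\emptyset,v)-N+2$. ∎

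**Proposition 5.4.** *For positive $\mathbf w$ and all $v\in\widetilde S_{k,N}$, we have $\deg_aP(L_{\mathbf w,v})\le N-1-d(\mathbf w,v)$. The term of that degree specializes to $p_{\mathbf w}(v)/(q-1)^{N-1}$.*

*Proof.* For the empty word, use Lemmas 5.2 and 5.3.

If $v(i)>v(i+1)$, then $L_{(\mathbf w,i),v}=L_{\mathbf w,vs_i}$ by (5.1), and $d$ is unchanged. Otherwise, the skein relation and (5.1) give
$$P(L_{(\mathbf w,i),v})=a^{-1}z\,P(L_{\mathbf w,v})+a^{-2}P(L_{\mathbf w,vs_i}),$$
and $d$ drops by $1$ and by $2$ in the two terms. Since $a^{-1}z$ and $a^{-2}$ specialize to $q-1$ and $q$, we recover (2.3). ∎

## 6. Skein relations

Put $\nu(G)=c(G)-n(G)-1$. Let $\Phi(G)$ be $(q-1)^{c(G)-1}$ times the specialized term of $P(L_G)$ of $a$-degree $\nu(G)$. Call $G$ *good* if $\deg_aP(L_G)\le\nu(G)$ and $\Phi(G)=R(Q_G;q)$.

Since $R(Q_G;q)>0$, a good graph has top degree exactly $\nu(G)$ and satisfies (2.1). Goodness is invariant under moves. For an affine fence, $\nu(G)$ equals $N$ minus the total number of faces.

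*Proof of Theorem 2.4.* The graph $G=G(\mathbf w,\rho)$ is connected, and $\nu(G)=N-1-d(\mathbf w,\rho)$. By Proposition 4.3, Theorem 4.5 and Proposition 4.6, we have $(q-1)^{N-1}R(Q_G;q)=p_{\mathbf w}(\rho)$. By Lemma 5.1 and Proposition 5.4, $G$ is good. ∎

*Proof of Theorem 2.3.* We first show that every affine fence $G_0=G(\mathbf w,f)$ is good, by induction on $\ell(f)$. We may assume that $\mathbf w$ is positive. The case $f=\rho$ was just proved.

Otherwise choose $j$ with $f^{-1}(j)>f^{-1}(j+1)$, and put
$$G_1=G((j,\mathbf w),f),\qquad G_2=G((j,j,\mathbf w),f).$$
In each graph, change the sign of the first letter and move it inward. By (B1), $G_1$ and $G_2$ are move equivalent to fences over $s_jf$. They are therefore good.

By Lemma 5.1,
$$P(L_{G_2})=a^{-1}zP(L_{G_1})+a^{-2}P(L_{G_0}).\tag{6.1}$$
Put $\mathcal N(G)=(q-1)^{N-c(G)}R(Q_G;q)$. We claim that
$$\mathcal N(G_2)=(q-1)\mathcal N(G_1)+q\,\mathcal N(G_0).\tag{6.2}$$
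Let $F$ be the face behind the outermost bridge of $G_1$.

- If $F$ is interior, then $Q_{G_2}$ is $Q_{G_1}$ with a leaf attached at $F$, and $Q_{G_0}=Q_{G_1}-F$. The three graphs have the same number of components. So (6.2) follows from Lemma 3.1 and Theorem 4.5.
- If $F$ is a boundary face, then $Q_{G_0}=Q_{G_1}$ and $c(G_0)=c(G_1)+1$. The quiver $Q_{G_2}$ has one more vertex, which is isolated. So (6.2) follows from the value of $\kappa$.

Since $\nu(G_0)=\nu(G_1)+1=\nu(G_2)+2$, equations (6.1) and (6.2) show that $G_0$ is good.

Now consider the class of simple graphs that are good and satisfy $\mathcal A=\mathcal U$. It contains all affine fences. It contains the graphs whose quiver has no arrows, by [GL, Theorem 7.7]. It is closed under rule 1, and it is closed under rule 2 by (2.2) and Lemma 3.1. Hence it contains all fence recurrent graphs. ∎

**Proposition 6.1.** *Let $N=2$, and let $\mathbf w=(1,2,1,\dots,1)$ have odd length $m\ge3$. Then $G(\mathbf w,\rho)$ is not leaf recurrent.*

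*Proof.* At $q=1$, both cases of (2.3) read $p_{(\mathbf w,i)}(v)=p_{\mathbf w}(vs_i)$. For $N=2$ and $k=1$, bounded permutations have length at most one. Hence $p_{\mathbf w}(\rho)$ vanishes at $q=1$, and $R(Q_G;q)$ is a polynomial. The quiver has $m$ vertices.

For a leaf recurrent graph with $n$ interior faces, put $r=q^{-n/2}R(Q_G;q)$. If the quiver has no arrows, then $r=(z+z^{-1})^n$, and rule 2 reads $r=zr'+r''$. So $r$ is a Laurent polynomial in $z$ with nonnegative coefficients. If $n$ is odd, it contains a negative power of $z$, by induction through $r''$. Then $R$ has a pole at $q=1$. ∎

## 7. Counterexamples

### 7.1. A graph with five faces

Let $H$ be the following graph, where $b_0,\dots,b_3$ are black and $w_1,w_2$ are white.

```
 b1 ●─────────────────────────────────╮
    │╲                 A              │
    │ ╲    ╭─────╮     ╭─────╮        │
    │X ○ w1   Y    ● b0   Z    ○ w2 ──● b3
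    │ ╱    ╰─────╯     ╰─────╯        │
    │╱                 B              │
 b2 ●─────────────────────────────────╯
```

It consists of the outer cycle $b_1b_2b_3$, the single edges $w_1b_1$, $w_1b_2$, $w_2b_3$, and the double edges $w_1b_0$, $b_0w_2$. Split $w_1$ and $b_0$ to make it trivalent. Tails may be added to the outer cycle without changing the quiver or the link.

The arrows of $Q_H$ are
$$A\to X\to B,\qquad A\to Z\to B,\qquad B\to Y\to A,\qquad B\to A .$$
So $H$ is simple. Mutating at $X$, $Z$, $A$ in this order gives the star with center $A$ and four leaves.

For an acyclic quiver with $n$ vertices, $R=\sum_I q^{|I|}(q-1)^{n-2|I|}$, summed over independent sets $I$ [GL, Proposition 5.8]. Hence
$$R(Q_H;q)=q^{5/2}\,(z^5+5z^3+6z+4z^{-1}+z^{-3}).\tag{7.1}$$

**Lemma 7.1.** *The lifts of two oriented simple closed curves in $D$ have linking number*

- *$0$, if the curves have disjoint interiors, or have the same orientation and cross twice;*
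- *$+1$, if they have opposite orientations and are nested or cross twice;*
- *$-1$, if they have the same orientation and are nested.*

*Proof.* Passing through a tangency with opposite directions does not make the lifts meet. This turns two crossing curves into curves with disjoint interiors if their orientations agree, and into nested curves otherwise.

Curves with disjoint interiors lift to curves isotopic to two fibers $\{p\}\times S^1$, and these are unlinked. For nested curves, the outer lift is isotopic to $\pm\partial D$ and the inner lift to $\pm$ a fiber, with signs given by the orientations. The overall sign is fixed by the graph with one interior face. Its strands are two nested circles of opposite orientations, and its link is the positive Hopf link. ∎

*Proof of Theorem 2.5(1).* Following the turning rule, we find four strands in $H$.

- $S_0$ runs clockwise outside the outer cycle.
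- $S_1$ runs counterclockwise along the inner side of the path $b_2b_3b_1$ and closes up around $w_1$. It crosses itself on the edge $w_2b_3$, making an inner loop around $w_2$ and $Z$.
- $S_2$ runs counterclockwise around $X$, $w_1$ and $Y$.
- $S_3$ runs clockwise around $Y$, $b_0$ and $Z$.

The strands $S_0,S_2,S_3$ are simple curves, so they lift to unknots. The strand $S_1$ is a limaçon. Its lift is a closed $2$-braid with one crossing, and so is also an unknot.

Smoothing the double point of $S_1$ does not change its linking numbers with the other strands. It produces two counterclockwise circles, an outer circle $O$ and an inner circle $o$. By Lemma 7.1, the linking numbers are:

| | $O$ | $o$ | $S_2$ | $S_3$ |
|---|---|---|---|---|
| $S_0$ | $1$ (nested) | $1$ (nested) | $1$ (nested) | $-1$ (nested) |
| $S_2$ | $0$ (crossing) | $0$ (disjoint interiors) | | $1$ (crossing) |
| $S_3$ | $1$ (nested) | $1$ (crossing) | | |

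The total linking number is $\lambda=5$.

For a link with $c$ unknotted components, the coefficient of $z^{1-c}$ in $P$ is $a^{-2\lambda}(a-a^{-1})^{c-1}$ [LM, Proposition 22]. Thus the coefficient of $z^{-3}$ in $P(L_H)$ is $a^{-10}(a-a^{-1})^3$, which has degree $-7$.

Suppose that (2.1) holds for $H$. The substitution $q^{1/2}\mapsto-q^{-1/2}$ fixes $z$, so (7.1) forces the top $a$-degree of $P(L_H)$ to be $-5$. Then (7.1) says that $a^{-5}z^{-3}$ occurs in $P(L_H)$. This is a contradiction. ∎

### 7.2. Graphs that remain simple under moves

Add a white tail to the edge $b_1b_2$ of $H$ and perform the square move at $X$. This creates a $2$-cycle between $A$ and $B$. So simplicity is not preserved by moves, contrary to the second assertion of [GL, Proposition 6.2]. We now show that assuming it to be preserved does not repair the conjecture.

*Proof of Theorem 2.5(2).* For $\mathbf r=(r_A,r_B,r_X)$, form $H_{\mathbf r}$ by inserting $r_F$ bicolored bigons in series into the outer edge of each face $F\in\{A,B,X\}$. These are boundary leaf faces.

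The quiver $Q_H-X$ becomes acyclic after mutation at $Z$, and $Q_H-A$ and $Q_H-B$ are trees. Removing leaves one at a time shows that $Q_{H_{\mathbf r}}$ is locally acyclic. By Lemma 3.1, $q^{-n/2}R$ is a Laurent polynomial in $z$, where $n=n(H_{\mathbf r})$. As in the preceding proof, (2.1) for $H_{\mathbf r}$ would therefore imply that
$$\mathcal D_{\mathbf r}:=R(Q_{H_{\mathbf r}};q)-\Phi(H_{\mathbf r})$$
vanishes. That proof also shows that $\mathcal D_{(0,0,0)}\ne0$.

Every plabic graph satisfies $\deg_aP(L_G)\le\nu(G)$. Indeed, its Legendrian link has an exact Lagrangian filling of Euler characteristic $c(G)-n(G)$ [STWZ]. So its Thurston–Bennequin number is $n(G)-c(G)$, and the bound of [FW, Mor] applies.

Vary one parameter $r=r_F$, and apply (2.2) and Lemma 3.1 to the last bigon on $F$. In $G''$ the remaining bigons on $F$ are isolated faces. Each contributes a Hopf link summand [GL, §6.4], and so multiplies both $R$ and $\Phi$ by $\kappa$. Hence
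$$\mathcal D_{r+2}-(q-1)\mathcal D_{r+1}=\kappa\,\big(\mathcal D_{r+1}-(q-1)\mathcal D_r\big)\qquad(r\ge0).$$
If this sequence vanishes at two consecutive values of $r$, it vanishes at $r=0$. Applying this to each parameter in turn, we find $\mathbf r\in\{3,4\}^3$ with $\mathcal D_{\mathbf r}\ne0$.

For this $\mathbf r$, each of $A,B,X$ meets at least five arrows. After contracting unicolored edges, $Y$ and $Z$ are bigons whose vertices touch no boundary face. So a square move is possible only at one of the added leaves. Such a move reverses one arrow and preserves all these properties. The other moves also preserve them, and leave the quiver unchanged. Hence every move equivalent graph is simple. ∎

### 7.3. An open problem

We do not know exactly which simple graphs satisfy (2.1). In $H$, the triangle $A\to X\to B\to A$ does not surround a vertex of the graph, so it is missing from the face potential of $Q_H$. This suggests the following question.

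**Problem 7.2.** Suppose that $Q_G$ is locally acyclic. Does (2.1) hold if and only if the face potential of $Q_G$ is nondegenerate?
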